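\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Halving chords and area]{Shortest halving chords and area of convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A halving chord of a closed curve joins two points which divide it into arcs of equal length. We prove that a convex planar curve whose halving chords all have length at least $h$ encloses area at least $4h^2/(3\sqrt3)$, and that only the equilateral triangle attains this bound. This answers a question of Dumitrescu, Ebbers-Baumann, Gr\"une, Klein, and Rote, and yields a sharp reverse isoperimetric inequality in terms of distortion.
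\end{abstract}

\maketitle

\section{Introduction}
The problem of bisecting a convex region by a short cut has a long history (see Note \ref{note:history}). Santal\'o asked how small the area of a convex planar region can be if all chords which bisect its \emph{area} are long \cite[A26]{CFG}. Esposito, Ferone, Kawohl, Nitsch, and Trombetti \cite{EFKNT} showed, following work of Fusco and Pratelli \cite{FP}, that the extremal region is a rounded triangle found by Auerbach \cite{auerbach}. We solve the corresponding problem for chords which bisect the \emph{perimeter}.

Let $C\subset\R^2$ be a \emph{convex curve}, i.e., the boundary of a compact convex set with interior points. Let $A$ be the area of that set, $L$ be the length of $C$, and $\gamma\colon\R\to C$ be the $L$-periodic counterclockwise parametrization by arc length. Put $s^*:=s+L/2$. The segments $\gamma(s)\gamma(s^*)$ are the \emph{halving chords} of $C$, and
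$$
h:=\min_s|\gamma(s^*)-\gamma(s)|
$$
is its \emph{minimum halving distance}. The ratio $A/h^2$ is $0.7853\dots$ for the circle, $0.7755\dots$ for Auerbach's triangle, and $0.7698\dots$ for the equilateral triangle. Dumitrescu, Ebbers-Baumann, Gr\"une, Klein, and Rote \cite[Sec.~7.1]{DEGKR} asked for the least value of this ratio, and left open whether the equilateral triangle attains it.

\begin{thm}\label{thm:main}
Every convex curve $C\subset\R^2$ satisfies
\begin{equation}\label{eq:main}
A\geq\frac{4}{3\sqrt3}\,h^2,
\end{equation}
with equality if and only if $C$ is an equilateral triangle.
\end{thm}

For comparison, $h$ does not exceed the width of $C$, so P\'al's theorem \cite{pal} gives $A\geq h^2/\sqrt3$. Theorem \ref{thm:main} improves this by the optimal factor $4/3$. As an application, consider the \emph{distortion}, or geometric dilation, $\delta$ of $C$, which is the supremum of the ratio of intrinsic to Euclidean distance on $C$. Since $\delta\geq L/(2h)$, we obtain the reverse isoperimetric inequality
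$$
L^2\leq 3\sqrt3\,\delta^2A.
$$
Equality again holds only for the equilateral triangle, where $\delta=2$.

We begin the proof in Section \ref{sec:area} by writing $A$ as the area of a centrally symmetric convex set, minus a term $E$ which depends on the midpoints of the halving chords. The task is to bound $E$. In Section \ref{sec:alternation} we choose the origin so that the support function of the midpoint curve oscillates with equal amplitude on three consecutive intervals. Each of these intervals is estimated separately in Section \ref{sec:interval}, and the estimates are added in Section \ref{sec:proof}. The case of equality is treated in Section \ref{sec:equality}. Because the three ratios listed above are so close, we have to keep track of several numerical constants. Each is the value of an explicit elementary function at a given point.

\begin{note}[The role of convexity]
No bound of the form \eqref{eq:main} holds for all simple closed curves. Consider three unit segments which issue from a point at equal angles. For the boundary of a thin neighborhood of their union, $h$ is close to $\sqrt3/2$ while $A$ is close to $0$.
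\end{note}

\begin{note}[Earlier work]\label{note:history}
Noncircular curves whose halving chords all have the same length were discovered by Zindler \cite{zindler}. For these curves the halving chords also bisect the area. Auerbach \cite{auerbach} related them to Ulam's floating body problem, and conjectured that his triangle has the least area among convex Zindler curves with a given chord length. This is the conjecture proved in \cite{FP}. The decomposition of a curve used in Section \ref{sec:area} comes from the study of geometric dilation. Its symmetric part is the halving pair transformation of Ebbers-Baumann, Gr\"une, and Klein \cite{EGK}. The full decomposition appears in \cite[Sec.~3]{DEGKR}, and formula \eqref{eq:area} for Zindler curves is \cite[Lem.~8]{DEGKR}.
\end{note}

\section{An Area Formula}\label{sec:area}
If convex curves converge to $C$ in the Hausdorff sense, then their arc length parametrizations, with suitable base points, converge uniformly. So $A$ and $h$ are continuous. Thus in Sections \ref{sec:area}--\ref{sec:proof} we assume that $C$ is smooth with positive curvature. We also rescale so that $h=2$. Then \eqref{eq:main} reads $A\geq16/(3\sqrt3)$.

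Identify $\R^2$ with the complex plane and write $\gamma'=e^{i\alpha}$, where $\alpha$ is increasing and $\alpha(s+L)=\alpha(s)+2\pi$. Define $\theta$ and $\phi$ by
\begin{equation}\label{eq:angles}
\alpha(s)=\theta(s)+\phi(s),\qquad \alpha(s^*)=\theta(s)-\phi(s)+\pi.
\end{equation}
Then $|\phi|<\pi/2$, $\theta(s^*)=\theta(s)+\pi$, and $\phi(s^*)=-\phi(s)$. Since $\theta+\phi$ and $\theta-\phi$ both have positive derivative, we may use $\theta$ as the parameter, and then
\begin{equation}\label{eq:lip}
|d\phi/d\theta|\leq1.
\end{equation}
Now write $\gamma=z+m$, where
$$
z(s):=\frac{\gamma(s)-\gamma(s^*)}{2},\qquad m(s):=\frac{\gamma(s)+\gamma(s^*)}{2}.
$$
By \eqref{eq:angles},
\begin{equation}\label{eq:zm}
\frac{dz}{ds}=\cos\phi\;e^{i\theta},\qquad \frac{dm}{ds}=\sin\phi\;ie^{i\theta}.
\end{equation}
So $z$ bounds a convex set $Z$ which is symmetric about the origin. Since $|z|\geq h/2=1$, this set contains the unit disk. Consider the following functions of $\theta$:
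$$
\rho:=\cos\phi\,\frac{ds}{d\theta},\qquad \mu:=\rho\tan\phi,\qquad p:=\la z,-ie^{i\theta}\ra,\qquad k:=-\la m,e^{i\theta}\ra .
$$
Here $\rho>0$ is the radius of curvature of $\partial Z$ and $p\geq1$ is the support function of $Z$. Both have period $\pi$, whereas $\mu$ and $k$ change sign under $\theta\mapsto\theta+\pi$. Differentiating twice and using \eqref{eq:zm}, we find
\begin{equation}\label{eq:ode}
p''+p=\rho,\qquad k''+k=-\mu.
\end{equation}
In the integral $A=\frac12\oint\det(z+m,dz+dm)$ the mixed terms cancel, since $z(s^*)=-z(s)$ and $m(s^*)=m(s)$. Hence
\begin{equation}\label{eq:area}
A=\Area(Z)-E,\qquad\text{where}\quad \Area(Z)=\int_0^\pi p\rho\,d\theta,\quad E:=\int_0^\pi k\mu\,d\theta.
\end{equation}
Set
$$
X:=\int_0^\pi(p-1)\,d\theta\geq0,\qquad \eps:=\pi-\frac{16}{3\sqrt3}=0.06239\dots.
$$
Then $\int_0^\pi\rho=\pi+X$, so $\Area(Z)\geq\pi+X$. Therefore
\begin{equation}\label{eq:deficit}
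A-\frac{16}{3\sqrt3}\geq X+\eps-E.
\end{equation}

Large values of $X$ are easily handled. If $\Omega$ is the region bounded by $C$, then $Z\subset\frac12(\Omega-\Omega)$, and $\Area(\Omega-\Omega)\leq6A$ by the difference body inequality \cite{RS}. Thus
\begin{equation}\label{eq:large}
X\geq\tfrac32\quad\Longrightarrow\quad A\geq\tfrac23\left(\pi+\tfrac32\right)>3.09>\frac{16}{3\sqrt3}.
\end{equation}
So it is enough to prove that $E\leq X+\eps$ when $0\leq X\leq3/2$.

\section{An Alternation Lemma}\label{sec:alternation}
Translating $C$ adds a linear combination of $\cos\theta$ and $\sin\theta$ to $k$, and does not change $p$, $\rho$, $\mu$ or $E$. We choose the translation which minimizes
$$
\kappa:=\max|k|=\max k.
$$
If $\kappa=0$ then $E=0$ and we are done, so assume that $\kappa>0$. The following is an instance of Chebyshev's alternation theorem \cite{cheney}.

\begin{lem}\label{lem:alternation}
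There are $\theta_1<\theta_2<\theta_3<\theta_4=\theta_1+\pi$ with $k(\theta_j)=(-1)^{j+1}\kappa$ and $k'(\theta_j)=0$.
\end{lem}

\begin{proof}
The origin lies in the convex hull of the set $\{e^{i\theta}:k(\theta)=\kappa\}$, for otherwise a small translation would decrease $\kappa$. This set contains no pair of opposite points, since $k(\theta+\pi)=-k(\theta)$. So there are $\xi_1<\xi_2<\xi_3<\xi_1+2\pi$, with all three gaps less than $\pi$, such that $k(\xi_j)=\kappa$. Take $\theta_1:=\xi_1$, $\theta_2:=\xi_3-\pi$, and $\theta_3:=\xi_2$.
\end{proof}

Let $I_j:=[\theta_j,\theta_{j+1}]$, and $2a_j$ be the length of $I_j$. Then
$$
a_1+a_2+a_3=\pi/2.
$$
Fix one of these intervals, and identify it with $[-a,a]$ by means of a coordinate $y=\theta-\text{const}$. After changing the signs of $k$, $\phi$ and $\mu$ if necessary, we have $k(\pm a)=\pm\kappa$ and $k'(\pm a)=0$. Integrating \eqref{eq:ode} by parts then gives
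\begin{equation}\label{eq:moments}
\int_{-a}^a\mu\cos y\,dy=0,\qquad \int_{-a}^a\mu\sin y\,dy=2\kappa\cos a.
\end{equation}
Since $\phi$ and $\mu$ have the same sign, the first identity and \eqref{eq:lip} yield
\begin{equation}\label{eq:convexity}
\int_{-a}^a|\phi||\mu|\cos y\,dy=\int_{-a}^a\big(\phi-\phi(0)\big)\mu\cos y\,dy\leq\int_{-a}^a|y||\mu|\cos y\,dy.
\end{equation}

\section{Estimates on a Single Interval}\label{sec:interval}
Three angles will be used throughout:
$$
\omega_0:=\frac\pi6=0.52359\dots,\quad \omega_1:=\arccos\frac34=0.72273\dots,\quad \omega_2:=\arctan\sqrt2=0.95531\dots.
$$
For $0<a<\pi/2$ and $|y|\leq a$ let
$$
w(y):=\frac{\sin(|y|/2)}{\sin(a/2)}\quad\text{if }a\leq\omega_1,\qquad
w(y):=\frac{\sin|y|}{\sin a}\quad\text{if }a>\omega_1.
$$
For $0\leq r\leq1$ let
$$
\psi_r:=\big(r+(1-r)w\big)^2.
$$
Note that $\psi_r\leq1$, $\psi_r(\pm a)=1$, and $\psi_r$ increases with $r$. Finally, given a constant $c>0$, put
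$$
b(a):=2\cot a\,(c\cot a-1),\qquad r(a):=\frac{\sin a\cos a}{c\,(1+\cos^2a)}.
$$

\subsection{Eliminating $\phi$}
First we bound $\int|\mu|$ and $\kappa$ in terms of $\rho$ alone.

\begin{lem}\label{lem:weight}
If $a\leq\omega_2$ and $c\geq\tan a$, then
\begin{equation}\label{eq:weight1}
\int_{-a}^a|\mu|+\kappa\,b(a)\leq c\int_{-a}^a\psi_{r(a)}\,\rho.
\end{equation}
If $a>\omega_2$ and $c=\sqrt2/(3\cos^2a)$, then
\begin{equation}\label{eq:weight2}
\int_{-a}^a|\mu|\leq c\int_{-a}^a\psi_{1/4}\,\rho.
\end{equation}
\end{lem}

\begin{proof}
Let $n\geq0$ and $\Lambda>0$. By \eqref{eq:moments} and \eqref{eq:convexity},
$$
\int|\mu|+2n\kappa\cos a\leq\int\rho\tan|\phi|\,\Big(1+n\sin|y|+\Lambda\cos y\,\big(|y|-|\phi|\big)\Big).
$$
Define $f(q):=\sin q$ for $0\leq q\leq a$, and $f(q):=\sin a+(q-a)\cos a$ for $q\geq a$. This function is concave, so $\cos y\,(|y|-q)\leq\sin|y|-f(q)$. Hence
\begin{equation}\label{eq:legendre}
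\int|\mu|+2n\kappa\cos a\leq\Lambda\int\rho\,\mathcal L\big(R(y)\big),
\end{equation}
where
$$
R(y):=\frac{1+(n+\Lambda)\sin|y|}{\Lambda},\qquad \mathcal L(R):=\sup_{0\leq q<\pi/2}\tan q\,\big(R-f(q)\big).
$$

The derivative of $\tan q\,(R-f(q))$ is $\sec^2q\,(R-P(q))$, where $P:=f+f'\sin q\cos q$. On $[0,a]$ we have $P(q)=\sin q\,(1+\cos^2q)$, and on $[a,\pi/2)$ the function $P$ is increasing. So if $0<R\leq P(a)$, the supremum is attained at some $q\in(0,a]$ with $P(q)=R$. At that point
\begin{equation}\label{eq:H}
\mathcal L(R)=\sin^2q\cos q=R^2H(q),\qquad H(q):=\frac{\cos q}{(1+\cos^2q)^2}.
\end{equation}
Both $H(q)$ and $\sin q\,(1+\cos^2q)$ increase on $[0,\omega_2]$ and decrease on $[\omega_2,\pi/2]$.

To prove \eqref{eq:weight1}, take
$$
n:=\frac{c\cot a-1}{\sin a},\qquad \Lambda:=\frac{c}{\sin^2a\cos a}.
$$
Then $2n\cos a=b(a)$. Writing $r=r(a)$, we have $R(y)=(1+\cos^2a)\sin\eta$, where $\eta\in(0,a]$ is defined by
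$$
\sin\eta=r\sin a+(1-r)\sin|y|.
$$
Since $P(\eta)\geq R(y)$, the maximizer satisfies $q\leq\eta$. So by \eqref{eq:H},
\begin{equation}\label{eq:eta}
\Lambda\,\mathcal L\big(R(y)\big)\leq c\,\frac{\sin^2\eta\,H(\eta)}{\sin^2a\,H(a)}.
\end{equation}
As $H(\eta)\leq H(a)$, this proves \eqref{eq:weight1} when $a>\omega_1$.

When $a\leq\omega_1$, write
$$
\sin^2\eta\,H(\eta)=2\sin^2(\eta/2)\,J(\cos\eta),\qquad J(u):=\frac{u(1+u)}{(1+u^2)^2}.
$$
The derivative of $J$ has the sign of $1+2u-3u^2-2u^3$, which is negative on $[3/4,1]$. So the right side of \eqref{eq:eta} is at most $c\sin^2(\eta/2)/\sin^2(a/2)$. Furthermore $\sin(\eta/2)$ is a convex function of $\sin\eta$, which gives
$$
\sin(\eta/2)\leq r\sin(a/2)+(1-r)\sin(|y|/2).
$$
Thus \eqref{eq:weight1} holds in this case as well.

To prove \eqref{eq:weight2}, take $n:=0$ and $\Lambda:=1/(\sin a\cos^2a)$. Then $R^2=P(a)^2\psi_r$ with $r=\cos^2a/(1+\cos^2a)\leq1/4$. Since $\sin a\,(1+\cos^2a)^2$ decreases for $a\geq\omega_2$, \eqref{eq:H} gives
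$$
\Lambda\,\mathcal L(R)\leq\frac{\sin a\,(1+\cos^2a)^2H(\omega_2)}{\cos^2a}\,\psi_{1/4}\leq\frac{\sin\omega_2\cos\omega_2}{\cos^2a}\,\psi_{1/4}=c\,\psi_{1/4}.\qedhere
$$
\end{proof}

\subsection{Eliminating $\rho$}
By a \emph{$\beta$-majorant} of $\psi_r$ we mean an even, $C^1$, piecewise $C^2$ function $G$ on $[-a,a]$ such that
$$
\psi_r\leq G\leq1\qquad\text{and}\qquad G''+G\leq\beta.
$$
For instance, $G\equiv1$ is a $1$-majorant.

\begin{lem}\label{lem:parts}
If $G_j$ is a $\beta$-majorant of $\psi_{r_j}$ on $I_j$, for $j=1,2,3$, then
$$
\sum_j\int_{I_j}\psi_{r_j}\,\rho\leq\sum_j\int_{I_j}G_j+\beta X.
$$
\end{lem}

\begin{proof}
Let $u:=p-1\geq0$, so that $\rho=1+u+u''$. On each interval $G(\pm a)=1$ and $G'(a)\geq0\geq G'(-a)$. Hence
$$
\int G\rho=\int G+\int(G''+G)u+\big[Gu'-G'u\big]_{-a}^a\leq\int G+\beta\int u+\big[u'\big]_{-a}^a.
$$
The last terms sum to zero over the three intervals, because $u$ has period $\pi$.
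\end{proof}

We need two families of majorants. Put $v:=1-\cos a$ if $a\leq\omega_1$, and $v:=\frac12\sin^2a$ if $a>\omega_1$. In both cases $v\leq1/2$, and for $y\neq0$,
$$
(w^2)''+w^2\leq1/v,\qquad w''+w\leq3w/4.
$$
For $0<t\leq1$ let
$$
G_t:=\psi_r+\frac{r(1-r)}{t}\,(t-w)_+^2,
$$
where $x_+:=\max\{x,0\}$. On the set $w\leq t$ we have
$$
G_t=r^2+r(1-r)t+(1-r)(1-r+r/t)\,w^2.
$$
On the set $w>t$ we have $G_t''+G_t\leq r^2+\frac32r(1-r)+(1-r)^2/v$. So $G_t$ is a $\beta_t$-majorant of $\psi_r$, with
$$
\beta_t:=r^2+r(1-r)t+\frac{(1-r)(1-r+r/t)}{v}.
$$
Let $W_1$ and $W_2$ be the averages of $w$ and $w^2$ over $[-a,a]$. Since $w\geq|y|/a$,
\begin{equation}\label{eq:Gt}
\int G_t\leq2a\Big(r^2+2r(1-r)W_1+(1-r)^2W_2+\tfrac13r(1-r)t^2\Big).
\end{equation}
For $t=1$ we have, more precisely,
\begin{equation}\label{eq:G1}
G_1=r+(1-r)w^2,\qquad\beta_1=r+\frac{1-r}{v},\qquad\int G_1=2a\big(r+(1-r)W_2\big).
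\end{equation}

The second family is used when $a\leq\omega_1$. Let
$$
G^\beta:=\beta-(\beta-1)\frac{\cos y}{\cos a}=1-\frac{(\beta-1)v}{1-v}(1-w^2).
$$
If $1\leq\beta\leq\beta_1$, then $G_1\leq G^\beta\leq1$, so $G^\beta$ is a $\beta$-majorant. Its integral is the concave function
$$
F_\beta(a):=2a-2(\beta-1)(\tan a-a).
$$
Thus, for $a\leq\omega_1$ and any $\beta\geq1$,
\begin{equation}\label{eq:either}
\text{at least one of $G_1$ and $G^\beta$ is a $\beta$-majorant of $\psi_r$.}
\end{equation}

Next we record some values. For $a\leq\omega_1$,
$$
W_1=\frac{2\tan(a/4)}{a},\qquad W_2=\frac{a-\sin a}{a(1-\cos a)},
$$
and for $a>\omega_1$,
$$
W_1=\frac{\tan(a/2)}{a},\qquad W_2=\frac{a-\sin a\cos a}{2a\sin^2a}.
$$
On each of these two ranges $W_1$ and $W_2$ are increasing and convex in $a$, because $x\mapsto\sin(\xi x)/\sin x$ is increasing and log-convex for $0<\xi<1$. They have the following upper bounds:
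$$
\begin{array}{c|cccc}
a&\omega_0&\omega_1&\omega_1^+&\omega_2\\ \hline
W_1&0.5029&0.5056&0.5230&0.5419\\
W_2&0.3365&0.3393&0.3585&0.3800
\end{array}
$$
The function $r(a)$ is concave, and increases on $(0,\omega_2]$. Further,
$$
r(\omega_0)=\frac{\sqrt3}{7c},\qquad r'(\omega_0)=\frac{20}{49c},\qquad r(\omega_2)=\frac{1}{2\sqrt2\,c}.
$$

\begin{lem}\label{lem:majorants}
Let $x:=a-\omega_0$. In each of the following cases $\psi_{r(a)}$ has a $\beta$-majorant $G$ with the stated bound.
\begin{enumerate}
\item[(i)] If $c=\sqrt2$, $a\leq\omega_2$, and $\beta=10.3$, then
$$\textstyle\int G\leq0.43+1.22\,x_+.$$
\item[(ii)] If $c=\sqrt2$, $a\leq\omega_2$, and $\beta=7.4$, then
$$\textstyle\int G\leq0.4465+1.13\,x_++0.52\,(-x)_+.$$
\item[(iii)] If $c=2/\sqrt3$, $\tan a\leq c$, and $\beta=5.15$, then
$$\textstyle\int G\leq F_\beta(\omega_0)+F_\beta'(\omega_0)\,x+(2.1\,x-0.1)_+.$$
\end{enumerate}
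\end{lem}

\begin{proof}
We may replace $r(a)$ by any larger $r\leq1$. We prove (i) and (ii) together, on three ranges of $a$.

\emph{The range $a\leq\omega_0$.} Take $r=0.175$, and bound $W_1$, $W_2$ by their values at $\omega_0$. Then \eqref{eq:Gt} and \eqref{eq:G1} give
\begin{equation}\label{eq:values}
\int G_{1/3}\leq0.43,\qquad\int G_{2/3}\leq0.4465,\qquad\int G_1\leq0.906\,a.
\end{equation}
For (i), if $a\geq0.472$ then $\beta_{1/3}<10.27$, and we use $G_{1/3}$. If $a\leq0.472$ we use \eqref{eq:either}. Here $0.906\,a<0.43$, and the maximum of $F_{10.3}$, attained where $\tan^2a=1/9.3$, is less than $0.4283$.

For (ii), if $a\geq0.503$ then $\beta_{2/3}<7.38$, and we use $G_{2/3}$. If $a\leq0.503$ we use \eqref{eq:either} again. We need
$$
\textstyle\int G+0.52\,a\leq0.4465+0.52\,\omega_0=0.7187\dots.
$$
For $G_1$ the left side is at most $1.426\cdot0.503<0.7173$. For $G^\beta$ it is largest where $\tan^2a=2.52/12.8$, and is less than $0.7184$ there.

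\emph{The range $\omega_0\leq a\leq\omega_1$.} Take $r=0.175+0.289\,x<0.233$. Since $v>0.1339$, we have $\beta_{1/3}<8.6$ and $\beta_{2/3}<6.9$. We use $G_{1/3}$ for (i) and $G_{2/3}$ for (ii). By convexity, $W_1\leq0.5029+0.015\,x$ and $W_2\leq0.3365+0.015\,x$. So
$$
\int G_t\leq2a\Big(r^2+\big(1.0058+\tfrac13t^2\big)r(1-r)+0.3365(1-r)^2+0.015\,x\Big).
$$
For $t\leq2/3$ the bracket is a positive, increasing, convex function of $a$. So the right side is convex, and only the endpoints need to be checked. At $\omega_0$ this was done in \eqref{eq:values}. At $\omega_1$ the right side is less than $0.667$ for both values of $t$, while the bounds in (i) and (ii) exceed $0.6715$.

\emph{The range $\omega_1<a\leq\omega_2$.} Take $r=t=1/4$. Since $v>7/32$, we have $\beta_t<6.2$. The right side of \eqref{eq:Gt} is again convex in $a$. It is less than $0.6711$ at $\omega_1^+$ and less than $0.924$ at $\omega_2$. The bounds in (i) and (ii) exceed $0.6715$ and $0.934$ at these points. This completes the proof of (i) and (ii).

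For (iii), note that the stated bound is at least $F_\beta(a)$, by concavity. Since $F_\beta(\omega_0)=0.60106\dots$ and $F_\beta'(\omega_0)=-23/30$, it is also at least
$$
\ell(a):=0.501+4x/3.
$$
If $a\leq\omega_1$, take $r=0.2143+0.354\,x_+$. When $\beta_1\geq5.15$ we use $G^\beta$. This covers all $a\leq0.567$, since $\beta_1$ decreases with $a$ and exceeds $5.152$ at $a=0.567$. Otherwise we use $G_1$, for which
$$
\int G_1\leq2a\,(0.3393+0.6607\,r).
$$
The right side is convex on $[0.567,\omega_1]$, with endpoint values less than $0.557$ and $0.763$. The corresponding values of $\ell$ exceed $0.558$ and $0.766$.

If $a>\omega_1$, then $r(a)\leq0.3$ because $\tan a\leq2/\sqrt3$. Take $r=0.3$ and $t=1/2$. Then $\beta_t<4.4$. Bounding $W_1$, $W_2$ by their values at $\omega_2$, we get $\int G_t\leq1.043\,a<\ell(a)$.
\end{proof}

\section{Proof of \eqref{eq:main}}\label{sec:proof}
We now add the estimates for $I_1$, $I_2$, $I_3$. Let $a_{\max}:=\max_ja_j$. If $a_{\max}\leq\omega_2$ and $c\geq\tan a_{\max}$, put
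$$
\sigma:=\sum_j\int_{I_j}\psi_{r(a_j)}\,\rho,\qquad B:=\sum_jb(a_j)>0.
$$
Since $|k|\leq\kappa$, \eqref{eq:weight1} gives
\begin{equation}\label{eq:key}
E\leq\kappa\int_0^\pi|\mu|\leq c\sigma\kappa-B\kappa^2\leq\frac{c^2\sigma^2}{4B}.
\end{equation}
Lemmas \ref{lem:parts} and \ref{lem:majorants} bound $\sigma$, with a loss when the intervals have unequal lengths. The next lemma shows that $B$ grows in that situation. Set
$$
d:=\sum_j(a_j-\omega_0)_+=\sum_j(\omega_0-a_j)_+,\qquad B_0:=3b(\omega_0)=18c-6\sqrt3.
$$

\begin{lem}\label{lem:B}
For $c\geq1$ the function $b$ is convex on $(0,\pi/2)$. Furthermore
$$
B\geq B_0(1+\nu d^2),
$$
where $\nu=7.8$ if $c=\sqrt2$, and $\nu=8.9$ if $c=2/\sqrt3$.
\end{lem}

\begin{proof}
We compute
$$
b''(a)=4\csc^2a\,\big(c+3c\cot^2a-\cot a\big)=\frac{4g(a)}{\sin^4a},
$$
where $g(a):=c(2+\cos2a)-\frac12\sin2a$. So $b''$ is positive, and decreases on $(0,\pi/3]$. It is also log-convex, because $(-4\log\sin a)''\geq4$ and
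$$
(\log g)''=\frac{4\,(3c^2-\frac14-2cg)}{g^2}\geq-\frac{4c^2}{3c^2-\frac14}>-2.
$$

Let $\Phi(d):=2b(\omega_0-d/2)+b(\omega_0+d)$. If two of the $a_j$ are at most $\omega_0$, then $B\geq\Phi(d)$ by convexity. Otherwise $d<\pi/6$ and
$$
B\geq b(\omega_0-d)+2b(\omega_0+d/2)\geq\Phi(d).
$$
The last inequality holds since $x\mapsto b(\omega_0+x)-b(\omega_0-x)$ is concave on $[0,\pi/6)$ and vanishes at $0$.

Now $\Phi(0)=B_0$ and $\Phi'(0)=0$. By the inequality of arithmetic and geometric means, and the log-convexity of $b''$,
$$
\Phi''(d)=2\cdot\tfrac14\,b''(\omega_0-d/2)+b''(\omega_0+d)\geq\frac{3\,b''(\omega_0)}{16^{1/3}}>19\,(10c-\sqrt3).
$$
The ratio $19(10c-\sqrt3)/(2B_0)$ exceeds $7.8$ for $c=\sqrt2$, and $8.9$ for $c=2/\sqrt3$.
\end{proof}

Suppose that $\sigma\leq S+\lambda d$ for some numbers $S$ and $\lambda$. By the Cauchy--Schwarz inequality, $\sigma^2\leq(S^2+\lambda^2/\nu)(1+\nu d^2)$. So \eqref{eq:key} and Lemma \ref{lem:B} give
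\begin{equation}\label{eq:CS}
E\leq\frac{c^2}{4B_0}\left(S^2+\frac{\lambda^2}{\nu}\right).
\end{equation}
We prove that $E\leq X+\eps$ for $0\leq X\leq3/2$ by considering four cases. All our bounds for $E$ are convex in $X$, so it suffices to compare them with $X+\eps$ at the endpoints of the relevant range.

\subsection{The case $a_{\max}>\omega_2$}\label{sub:1}
Write $a=a_{\max}$ and take $c:=\sqrt2/(3\cos^2a)>\sqrt2$. Apply \eqref{eq:weight2} to the longest interval, and \eqref{eq:weight1} to the other two, for which $a_j<\pi/4$. Then \eqref{eq:key} holds, provided that on the longest interval we use $\psi_{1/4}$ in $\sigma$ and omit its term from $B$.

Let $e:=\pi/4-a/2$. Then $B\geq2b(e)$ by convexity. Also $\cot e=(1+\sin a)/\cos a$ and $\tan e<0.318$. So
$$
\frac{4B}{c^2}\geq16\,\frac{\cot^2e}{c}\left(1-\frac{\tan e}{c}\right)\geq\frac{48}{\sqrt2}\left(1+\sqrt{2/3}\right)^2\left(1-\frac{0.318}{\sqrt2}\right)>86.
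$$
In Lemma \ref{lem:parts} use $G_1=\frac14+\frac34w^2$ on the longest interval, where $\beta_1\leq5/2$, and $G\equiv1$ on the other two. The integral $\int_0^a(1-w^2)\,dy$ increases with $a$, and exceeds $0.592$ at $\omega_2$. Hence
$$
\sigma\leq\pi-\frac32\int_0^a(1-w^2)\,dy+\frac52X\leq2.254+2.5X.
$$
Therefore $E\leq(2.254+2.5X)^2/86<X+\eps$ on $[0,3/2]$.

\subsection{The case $a_{\max}\leq\omega_2$ and $X\leq0.155$}\label{sub:2}
Take $c=\sqrt2$, so that $4B_0/c^2>30.12$. By Lemma \ref{lem:parts} and parts (i) and (ii) of Lemma \ref{lem:majorants},
$$
\sigma\leq1.29+10.3X+1.22\,d\qquad\text{and}\qquad\sigma\leq1.3395+7.4X+1.65\,d.
$$
In \eqref{eq:CS} we use the first bound for $X\in[0,0.035]$, and the second for $X\in[0.035,0.155]$. The endpoint values are as follows.
$$
\begin{array}{c|cc|cc}
X&0&0.035&0.035&0.155\\ \hline
S^2+\lambda^2/\nu\ \text{ is less than}&1.856&2.916&2.905&6.533\\
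30.12\,(X+\eps)\ \text{ exceeds}&1.879&2.933&2.933&6.547
\end{array}
$$
So $E<X+\eps$.

\subsection{The case $\arctan(2/\sqrt3)<a_{\max}\leq\omega_2$ and $X\geq0.155$}\label{sub:3}
Take $c=\sqrt2$. Here $d>1/3$, so $B>28$ by Lemma \ref{lem:B}. Since $\sigma\leq\int_0^\pi\rho=\pi+X$, \eqref{eq:key} gives $E\leq(\pi+X)^2/56<X+\eps$ on $[0.155,3/2]$.

\subsection{The case $a_{\max}\leq\arctan(2/\sqrt3)$ and $X\geq0.155$}\label{sub:4}
Take $c=2/\sqrt3$. Then \eqref{eq:key} and Lemma \ref{lem:B} give
\begin{equation}\label{eq:last}
E\leq\frac{\sigma^2}{18\sqrt3\,(1+8.9\,d^2)}.
\end{equation}
Let $X_0:=2\sqrt3-\pi=0.32250\dots$, and note that $18\sqrt3\,(X_0+\eps)=12$.

If $X_0\leq X\leq3/2$ we use $\sigma\leq\pi+X$, which suffices because
\begin{equation}\label{eq:above}
(\pi+X)^2-18\sqrt3\,(X+\eps)=(X-X_0)\big(X-X_0-14\sqrt3\big)\leq0.
\end{equation}

If $0.155\leq X\leq X_0$ we use Lemma \ref{lem:majorants}(iii). The linear terms sum to zero, and $3F_\beta(\omega_0)=2\sqrt3-\beta X_0$. So Lemma \ref{lem:parts} gives
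$$
\sigma\leq T+(2.1\,d-0.1)_+,\qquad T:=2\sqrt3-5.15\,(X_0-X).
$$
When $2.1\,d\geq0.1$, we apply \eqref{eq:CS} with $S=T-0.1$ and $\lambda=2.1$. At $X=0.155$ and $X=X_0$, the quantity $S^2+\lambda^2/\nu$ is less than $6.754$ and $11.82$ respectively, while $18\sqrt3\,(X+\eps)$ is at least $6.777$ and $12$. So $E<X+\eps$.

When $2.1\,d\leq0.1$ we have $\sigma\leq T$. This suffices because $X_0-X<0.168$, and so
\begin{equation}\label{eq:below}
T^2-18\sqrt3\,(X+\eps)=(X_0-X)\Big(5.15^2(X_0-X)-2.6\sqrt3\Big)\leq0.
\end{equation}
Thus $E\leq X+\eps$ in all cases. Together with \eqref{eq:deficit} and \eqref{eq:large}, this proves \eqref{eq:main}.

\section{Equality in \eqref{eq:main}}\label{sec:equality}
In an equilateral triangle of side $1$, every halving chord cuts off an arc made of two segments of lengths $x$ and $y$, with $x+y=3/2$. The squared length of the chord is $x^2+y^2-xy\geq9/16$, with equality when $x=y$. So $h=3/4$ and $A=\sqrt3/4$, and equality holds in \eqref{eq:main}.

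Conversely, let $C$ be any convex curve with $h=2$ and $A=16/(3\sqrt3)$. Choose smooth curves $C_n\to C$ with positive curvature and $h=2$, and mark the associated quantities by the index $n$. By \eqref{eq:large}, $X_n<3/2$ for large $n$, and by \eqref{eq:deficit},
$$
X_n+\eps-E_n\to0.
$$
The difference $X+\eps-E$ has a uniform positive lower bound when $\kappa=0$, in Sections \ref{sub:1}--\ref{sub:3}, and in the part of Section \ref{sub:4} where \eqref{eq:CS} was used. So for large $n$ the curve $C_n$ is covered by \eqref{eq:last} together with \eqref{eq:above} or \eqref{eq:below}. It follows that
$$
X_n\to X_0,\qquad E_n\to X_0+\eps=\frac{2}{3\sqrt3},\qquad d_n\to0,\qquad\sigma_n\to2\sqrt3.
$$
In particular $\int_0^\pi\rho_n-\sigma_n\to0$. The weights $\psi_{r(a_j)}$ stay uniformly below $1$ away from the endpoints of $I_j$, and the lengths of these intervals tend to $\pi/3$. So, after passing to a subsequence and rotating, the measures $\rho_n\,d\theta$ converge to a measure supported on the multiples of $\pi/3$.

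The sets $Z_n$ converge to the convex set $Z$ bounded by the curve $z$ associated to $C$. By the weak continuity of surface area measures \cite[Sec.~4.2]{schneider}, $Z$ is a polygon whose sides have directions among $e^{ij\pi/3}$. As $Z$ contains the unit disk, it contains the regular hexagon with these directions circumscribed about that disk. This hexagon has area $2\sqrt3$, and
$$
\Area(Z)=\lim\,(A_n+E_n)=2\sqrt3.
$$
So $Z$ is that hexagon.

Formulas \eqref{eq:angles} and \eqref{eq:zm} hold for $C$ almost everywhere. Moreover $|\phi|<\pi/2$, since $C$ contains no segment of length $L/2$. While $z$ traces the $j$-th side of $Z$, we have $\theta=j\pi/3$. Since $\theta\pm\phi$ are both nondecreasing, $\phi$ has a constant value $\phi_j$ there, and $\phi_{j+3}=-\phi_j$. The curve $m$ closes up after half a period, so by \eqref{eq:zm},
$$
\sum_{j=0}^2\tan\phi_j\;e^{ij\pi/3}=0.
$$
Hence $\tan\phi_j=(-1)^j\tau$ for some $\tau$, and $m$ traces twice, clockwise, an equilateral triangle of side $2|\tau|/\sqrt3$. Consequently
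$$
\frac{16}{3\sqrt3}=A=2\sqrt3-\frac{2\tau^2}{\sqrt3},
$$
which gives $|\phi_j|=\pi/6$. So the tangent angle $\alpha=j\pi/3+\phi_j$ of $C$ takes exactly three values modulo $2\pi$, and these differ by $2\pi/3$. Thus $C$ is an equilateral triangle, which completes the proof of Theorem \ref{thm:main}.

\end{document}
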